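# Monotonicity alone implies uniqueness of large solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a bounded Lipschitz domain, $1<p<\infty$, and $f$ any continuous nondecreasing function satisfying the Keller–Osserman condition. We prove that $\Delta_pu=f(u)$ has exactly one solution that blows up on $\partial\Omega$. For $p=2$ this answers a question of Costin, Dupaigne and Goubet, which was open even for ellipsoids. We prove the same for the parabolic problem with infinite initial and boundary values. Both theorems allow a positive Lipschitz weight. An example shows that the elliptic theorem fails for Hölder weights.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded domain and $1<p<\infty$. Throughout, $f:\mathbb R\to[0,\infty)$ is continuous and nondecreasing, and $F(y)=\int_0^yf$. We consider
$$\Delta_pu=b(x)f(u)\quad\text{in }\Omega,\tag{E}$$
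$$u_t-\Delta_pu+b(x,t)f(u)=0\quad\text{in }\Omega\times(0,T).\tag{P}$$
Solutions, subsolutions and supersolutions are continuous weak ones, with $\nabla u\in L^p_{\rm loc}$. A function is *large* if it tends to $+\infty$ at every point of $\partial\Omega$ or, for (P), of $(\overline\Omega\times\{0\})\cup(\partial\Omega\times(0,T))$.

Existence of large solutions is governed by the condition of Keller and Osserman [Ke, Os]:
$$\int^\infty F(y)^{-1/p}\,dy<\infty.\tag{KO}$$
Costin, Dupaigne and Goubet [CDG] asked whether the large solution of $\Delta u=f(u)$ in a smooth domain is unique for every nondecreasing $f$. In August 2026, Kim [Ki] recorded that this remained open beyond balls, even in smooth convex domains such as ellipsoids.

### Previous results

For $p=2$ and $b=1$, following Loewner–Nirenberg [LN] and Bandle–Marcus [BM], uniqueness was proved in these main cases:

* balls, for every nondecreasing $f$ (Costin–Dupaigne [CD]);
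* domains whose boundary is locally a graph, for powers and for convex $f$ (Marcus–Véron [MV1, MV2]);
* smooth domains, if $f(y)/y^q$ is eventually nondecreasing for some $q>1$ (García-Melián [GM]);
* mean-convex $C^3$ domains [CDG] and convex domains [Ki], if $\sqrt F$ is eventually convex;
* Lipschitz domains, under Keller–Osserman and barrier conditions on the increment $\ell\mapsto\inf_{y\ge0}(f(y+\ell)-f(y))$ (López-Gómez–Maire–Véron [LMV]);
* $C^{1,1}$ domains, if $F^{-a/2}f$ is eventually nondecreasing for some $a\in(0,1)$ and further growth conditions hold [Ki].

For $p\ne2$ the uniqueness results I know in general domains also require structure on $f$; see for example [DL].

Problem (P) is studied in [BDD, Ve, DPP, WPC]. For $p=2$, uniqueness is proved for powers in [DPP], and it is reduced to the elliptic problem under structural assumptions in [Ve]. Wang, Pang and Chen [WPC] construct minimal and maximal solutions for all $p$ and a class of regularly varying $f$. They show that these coincide when $p=2$, $f$ is convex and the weight is nondegenerate.

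### New results

**Theorem 1.** *Let $\Omega$ be a bounded Lipschitz domain and let $b$ be positive and Lipschitz on $\overline\Omega$. If (KO) holds, then (E) has exactly one large solution. It lies above every subsolution and below every large supersolution. If (KO) fails, there is no large solution.*

**Theorem 2.** *Let $\Omega$ be a bounded Lipschitz domain and let $b$ be positive and Lipschitz on $\overline\Omega\times[0,T']$ for every $T'<T$. Suppose that (KO) holds and that*
$$\int^\infty\frac{dy}{f(y)}<\infty.\tag{I}$$
*Then (P) has exactly one large solution, and every subsolution lies below every large supersolution. If (KO) or (I) fails, there is no large solution.*

**Theorem 3.** *Let $\Omega$ be an interval, or an annulus in $\mathbb R^N$. There are a smooth, positive, nondecreasing $f$ and a positive weight $b\in\bigcap_{\gamma<1}C^{0,\gamma}(\overline\Omega)$ such that $\Delta u=b(x)f(u)$ has a continuum of large solutions.*

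The new content of Theorems 1 and 2 is uniqueness and comparison. Existence follows classical lines. The assumption $f\ge0$ is no restriction: if a nondecreasing $f$ vanishes at $a$, then large solutions are at least $a$, and $f$ can be replaced by $f^+$. We do not treat weights that vanish or blow up on $\partial\Omega$, which are allowed in [DPP, WPC].

### Idea of the proof

Let $U_s$ solve the equation in an inner domain $\Omega_s$ with a constant boundary value $M$. We show that $U_s$ is locally Lipschitz in $s$, uniformly in $M$. This forces uniqueness.

The derivative $\partial_sU_s$ solves the linearized equation and is at most $|\nabla U_s|$ on $\partial\Omega_s$. We dominate it, up to an additive constant, by
$$Z=X\cdot\nabla U-|\nabla U|+\Lambda\,|\nabla U|\,\tau(U,|\nabla U|)+g(U).$$
Here $X$ is a vector field transversal to the boundary. The quantity $\tau(y,r)$ is the blow-up time of the one-dimensional equation started with value $y$ and slope $r$.

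The first term of $Z$ creates errors of size $|D^2U|$. The second absorbs those involving a direction tangent to the level sets of $U$. The remaining error has size $f(U)$, and the third term absorbs it. This third term is the key new ingredient, and it needs nothing from $f$ except monotonicity and (KO).

The framework combines Hadamard's domain variation with Bernstein's method. The use of $-|\nabla U|$ is related to Caffarelli's sup-convolutions [Ca] and to the curvature term of Sternberg and Zumbrun [SZ]. Reducing elliptic uniqueness to an interior maximum is an idea from [GM, CDG].

## 2. Approximate problems

We use the weak comparison principle freely. If $u$ is a subsolution, $v$ is a supersolution and $\limsup(u-v)\le0$ on the (parabolic) boundary, then $u\le v$. It follows by testing with $(u-v-\delta)^+$.

We treat (E) and (P) together. For (E), all dependence on $t$ is to be omitted. In Sections 2–4 we assume (KO), and also (I) in the parabolic case. We further assume that $b$ is defined on the whole space and that
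$$f=0\ \text{ on }(-\infty,1],\qquad 1\le b\le B,\qquad \operatorname{Lip}b\le B.\tag{2.1}$$
Section 5 reduces the theorems to this case.

Put $m=\min\{1,p-1\}$ and $\Phi=F^{1/p}$. Since $1/\Phi$ is decreasing and integrable at infinity, $y/\Phi(y)\to0$. Together with $F(y)\le yf(y)$, this gives
$$\Phi^{p-1}\le f\ \text{ for large }y,\qquad\text{hence}\qquad\int^\infty f^{-1/(p-1)}<\infty.\tag{2.2}$$

### Inner domains

**Lemma 1.** *There are a positive $\rho\in C^\infty(\Omega)$ tending to $0$ at $\partial\Omega$, a field $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ and $s_0>0$ such that*
$$|\nabla\rho|\ge1,\qquad -X\cdot\nabla\rho\ge3|\nabla\rho|\qquad\text{on }\{\rho\le s_0\}.$$

*Proof.* Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Near a boundary point, $\Omega$ is a Lipschitz epigraph in some direction $e$. So for some $a>0$, the sum of the balls $B_{d(x)}(x)$ and $B_{at}(te)$ lies in $\Omega$ for $x$ nearby and $t>0$ small. Hence $e\cdot\nabla d\ge a$ almost everywhere there. A partition of unity gives $X_0\in C_c^\infty$ with $X_0\cdot\nabla d\ge2$ almost everywhere near $\partial\Omega$.

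Let $\{\psi_j\}$ be a locally finite, compactly supported partition of unity in $\Omega$. Put $\rho_0=\sum\psi_jd_j$, where the $d_j$ are mollifications of $d$. Then
$$\nabla\rho_0=\sum\psi_j\nabla d_j+\sum(d_j-d)\nabla\psi_j.$$
If the mollifications are fine enough, then $|\rho_0-d|\le d/2$, $|\nabla\rho_0|\le2$, and $X_0\cdot\nabla\rho_0\ge1$ near $\partial\Omega$. Take $X=-6X_0$ and $\rho=\|X_0\|_\infty\rho_0$. ∎

For $0<s<s_0$, the set $\Omega_s=\{\rho>s\}\Subset\Omega$ has smooth boundary. Its outer normal $n$ satisfies $X\cdot n\ge3$.

### The regularized operator

For $0<\varepsilon\le1$ and $r\ge0$ define
$$\lambda(r)=(p-1)(\varepsilon^2+r^2)^{\frac{p-2}2},\qquad\alpha(r)=\int_0^r\lambda,\qquad\mu(r)=\frac{\alpha(r)}r,\qquad\sigma(r)=\frac{r\lambda'}{\lambda}=\frac{(p-2)r^2}{\varepsilon^2+r^2}.$$
The field $\mathbf a(\xi)=\mu(|\xi|)\xi$ is smooth. Put $\mathcal QU=\operatorname{div}\mathbf a(\nabla U)$. With $r=|\xi|$, $\nu=\xi/r$ and $P=I-\nu\otimes\nu$, we have
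$$D\mathbf a(\xi)=\lambda\,\nu\otimes\nu+\mu P.$$
Note that $(r\lambda)'=(1+\sigma)\lambda$, that $m\le1+\sigma\le\max\{1,p-1\}$, and that $r\mu'=\lambda-\mu$. With $C=C(N,p)$, it follows that
$$m\mu\le\lambda\le C\mu,\qquad r|D^2\mathbf a(\xi)|\le C\mu.\tag{2.3}$$
Directly from the definition,
$$\alpha(r)\le C(r^m+r^{p-1}),\qquad r\alpha(r)\ge C^{-1}r^p-C.\tag{2.4}$$

### The Dirichlet problems

Let $f_\varepsilon(y)=\int f(y+\varepsilon\ell)j(\ell)\,d\ell$, where $j$ is a smooth probability density supported in $[0,1]$. Then $f_\varepsilon$ is smooth and nondecreasing, $f_\varepsilon\ge f$, and $f_\varepsilon(0)=0$. On $b$ and $q$, a subscript $\varepsilon$ denotes ordinary mollification.

For $M>0$ and $0<s<s_0$, let $U=U_s$ solve
$$\mathcal QU-U_t=H(x,t,U)\tag{2.5}$$
with the following data.

*Elliptic case.* Let $\beta\in C^\infty(\mathbb R)$ be nondecreasing and let $q\in C^1(\mathbb R^N)$, with
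$$-1\le\beta\le0,\qquad\beta(M)=0,\qquad\beta(0)\le q\le0,\qquad|\nabla q|\le1.\tag{2.6}$$
We take $H(x,y)=b_\varepsilon(x)f_\varepsilon(y)+\beta(y)-q_\varepsilon(x)$ in $\Omega_s$, and $U=M$ on $\partial\Omega_s$.

*Parabolic case.* Fix $T_1>0$. Let $\zeta$ be smooth and nondecreasing, with $\zeta(t)=0$ for $t\le\varepsilon$ and $\zeta(t)=1$ for $t\ge2\varepsilon$. In $\Omega_s\times(0,T_1]$ we take
$$H(x,t,y)=\big[1+\zeta(t)\big(b_\varepsilon(x,t+s)-1\big)\big]f_\varepsilon(y).$$
On the parabolic boundary we prescribe $U=M_\varepsilon(t)$, where $M_\varepsilon'=-(1-\zeta)f_\varepsilon(M_\varepsilon)$ and $M_\varepsilon(0)=M$. The function $M_\varepsilon$ itself solves (2.5) for $t\le\varepsilon$, so all compatibility conditions hold.

In both cases, with subscripts $x,t,s,y$ denoting partial derivatives,
$$f_\varepsilon-1\le H\le Bf_\varepsilon+1,\quad|H_x|\le Bf_\varepsilon+1,\quad H_y\ge f_\varepsilon',\quad H_t\ge-Bf_\varepsilon,\quad H_s\ge-Bf_\varepsilon.\tag{2.7}$$
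Moreover $0$ is a subsolution, and $M$ (respectively $M_\varepsilon$) is a supersolution. For fixed $\varepsilon$, the coefficients are smooth and the eigenvalues of $D\mathbf a(\xi)$ are comparable to $(1+|\xi|)^{p-2}$. The classical theory [GT, Chs. 13–15], [LSU, Chs. V–VI] therefore gives a unique solution between these barriers, smooth up to the boundary.

The solution is $C^1$ in $s$. To see this, pull the problem back to a fixed domain by the flow of a smooth field equal to $\nabla\rho/|\nabla\rho|^2$ near $\partial\Omega_s$. Then apply the implicit function theorem in Hölder spaces. The linearization is invertible because $H_y\ge0$.

Put $z=\partial_sU_s$, $A=D\mathbf a(\nabla U)$, and
$$\mathcal L_0=\operatorname{div}(A\nabla\,\cdot\,)-\partial_t,\qquad\mathcal L=\mathcal L_0-H_y(x,t,U).$$
Differentiating (2.5) gives
$$\mathcal LU_{x_i}=H_{x_i},\qquad\mathcal LU_t=H_t,\qquad\mathcal Lz=H_s.\tag{2.8}$$
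On $\partial\Omega_s$ we have $\nabla U=|\nabla U|n$, and differentiating the boundary condition in $s$ gives $z=|\nabla U|/|\nabla\rho|$. At $t=0$, both $z$ and $\nabla U$ vanish. Thus on the whole (parabolic) boundary,
$$0\le z\le|\nabla U|,\qquad X\cdot\nabla U\ge3|\nabla U|,\qquad U_t\le0.\tag{2.9}$$

**Lemma 2.** *Let $\mathcal K$ be a compact subset of $\Omega$, respectively of $\Omega\times(0,T_1)$. For all small $s$,*
$$\sup_{\mathcal K}U+\int_{\mathcal K}|\nabla U|^p\le C,$$
*where $C$ is independent of $s$, $M$ and $\varepsilon$.*

*Proof.* Take a ball $B_{\varrho_0}(x_0)\Subset\Omega_s$ with $\varrho_0\le1$, and put $\varrho=|x-x_0|$. For small $\delta>0$ define a radial $C^2$ function $V$, blowing up at $\varrho=\varrho_0$, by
$$\int_V^\infty\frac{dy}{\Phi(y)}=\delta\int_\varrho^{\varrho_0}\ell^{1/m}\,d\ell.$$
If $\delta$ is small, $V$ is so large that $\Phi(V)\ge1$, $f(V)\ge4$ and (2.2) applies.

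Since $V'=\delta\varrho^{1/m}\Phi(V)$, (2.4) gives $\alpha(V')\le C\delta^m\varrho\,\Phi(V)^{p-1}$. Using (2.3) and $\Phi^{p-1}\Phi'=f/p$, we get
$$\mathcal QV=\lambda V''+\frac{N-1}\varrho\,\alpha(V')\le C\alpha(V')\Big(\frac1\varrho+\Phi'(V)\Big)\le C\delta^mf(V).$$
Fix $\delta$ so that $\mathcal QV\le f(V)/4$.

In the elliptic case put $V_0=0$. In the parabolic case, by (I), let $V_0(t)\ge0$ solve $V_0'=-f(V_0)/4$ with $V_0(0+)=\infty$. At a positive maximum of $U-V-V_0$ we would have
$$f(U)-1\le\mathcal QU-U_t\le\mathcal QV-V_0'\le f(U)/2,$$
which contradicts $f(U)\ge4$. So $U\le V+V_0$, and the sup bound follows by covering $\mathcal K$.

For the gradient bound, test (2.5) with $\phi^pU$, where $\phi$ is a cutoff. Then use $H\ge-1$, (2.4) and Young's inequality. ∎

Let $H^0=b(x)f(y)+\beta(y)-q(x)$ in the elliptic case, and $H^0=b(x,t+s)f(y)$ in the parabolic case.

**Lemma 3.** *Fix $s$ and $M$. Let $u$ be a subsolution of $\Delta_pu-u_t=H^0(x,t,u)$ near the closure of the domain of $U_s$, with $u<M$ on the (parabolic) boundary. Then $(u-U_s)^+\to0$ in $L^1$ as $\varepsilon\to0$. Likewise $(U_s-v)^+\to0$ if $v$ is a supersolution with $v>M$ on that boundary.*

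*Proof.* Testing (2.5) with $U-M$, respectively $U-M_\varepsilon$, bounds $\|\nabla U\|_{L^p}$ independently of $\varepsilon$. By scaling,
$$\sup_{r\ge0}\frac{|\alpha(r)-r^{p-1}|}{1+r^{p-1}}\to0\qquad(\varepsilon\to0).$$
Hence $\Delta_pU-U_t=H^0(x,t,U)+\operatorname{div}E_1+E_2$, where $E_1\to0$ in $L^{p'}$ and $E_2\to0$ in $L^1$.

Since $M_\varepsilon\to M$ uniformly, $e=(u-U)^+$ vanishes near the (parabolic) boundary for small $\varepsilon$. It is uniformly bounded, and $\nabla e$ is bounded in $L^p$. Test the difference of the two equations with $e$, using Steklov averages in the parabolic case. As $H^0$ is nondecreasing in $y$,
$$\tfrac12\int e(\cdot,t)^2+\int_0^t\!\!\int\big(|\nabla u|^{p-2}\nabla u-|\nabla U|^{p-2}\nabla U\big)\cdot\nabla e\le o(1)$$
uniformly in $t$. This proves the parabolic claim.

In the elliptic case the first term and the time integral are absent. The usual monotonicity inequality, with Hölder's inequality if $p<2$, gives $\nabla e\to0$ in $L^p$. Poincaré's inequality finishes the proof. The argument for $v$ is the same. ∎

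## 3. A supersolution of the linearized equation

### The blow-up time

Let $c\ge1$ be a constant to be chosen, and put $h=f_\varepsilon+c$. Let
$$G(r)=\int_0^r\ell\lambda(\ell)\,d\ell=\tfrac{p-1}p\big[(\varepsilon^2+r^2)^{p/2}-\varepsilon^p\big].$$
For $r>0$ and $\ell\ge y$, define $R=R(\ell;y,r)\ge r$ by $G(R)=G(r)+\int_y^\ell h$. Put
$$\tau(y,r)=\int_y^\infty\frac{d\ell}{R(\ell;y,r)},\qquad W(y,r)=r\,\tau(y,r),\qquad W(y,0)=0.$$
Thus $\tau$ is the blow-up time for $(\alpha(u'))'=h(u)$ with $u(0)=y$ and $u'(0)=r$. Below, $h$ is evaluated at $y$, and $\lambda,\sigma$ at $r$, unless indicated otherwise.

**Lemma 4.**

(a) *As $c\to\infty$, $\tau\to0$ uniformly in $y\ge0$, $r>0$ and $\varepsilon\le1$.*

(b) *$0\le W_r\le\tau$ and $W_{rr}\le0$.*

(c) *The quantity $\omega=-h\tau_r/\lambda$ lies in $[0,1]$, and*
$$W_y=-(1-\omega),\tag{3.1}$$
$$rW_{yr}+\frac h\lambda W_{rr}=-(2+\sigma)\omega,\tag{3.2}$$
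$$\lambda r^2W_{yy}+hrW_{yr}=h'(W-rW_r)-(1-\omega)h.\tag{3.3}$$

*Proof.* (a) By (2.4), $G(R)\le C(R^{1+m}+R^p)$. By monotonicity, $G(R)\ge F(\ell-y)+c(\ell-y)$ for $y\ge0$. Therefore
$$\tau\le C\int_0^\infty\Big[(F(\ell)+c\ell)^{-\frac1{1+m}}+(F(\ell)+c\ell)^{-\frac1p}\Big]d\ell.$$
The integral is finite by (KO), since $1<1+m\le p$. It tends to zero by dominated convergence.

Each derivative of $1/G^{-1}$ is $O(1/G^{-1})$ at infinity. So $\tau$ is smooth for $r>0$, and we may differentiate under the integral. We have
$$R_r=\frac{r\lambda(r)}{R\lambda(R)},\qquad R_y=-\frac{h(y)}{R\lambda(R)},\qquad R_\ell=\frac{h(\ell)}{R\lambda(R)}.\tag{3.4}$$

(b) Let $D(r)=r^2\lambda(r)$, so that $rD'/D=2+\sigma>1$. Then
$$W_r=\int_y^\infty\frac1R\Big(1-\frac{D(r)}{D(R)}\Big)d\ell\in[0,\tau].$$
The function $(2+\sigma)/D$ is nonincreasing, because $r\sigma'\le2\sigma^+\le(2+\sigma)^2$. Hence
$$\partial_r\log\frac{D(r)}{D(R)}=r\lambda(r)\Big[\frac{2+\sigma(r)}{D(r)}-\frac{2+\sigma(R)}{D(R)}\Big]\ge0.$$
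Both factors in the integrand for $W_r$ are thus nonnegative and nonincreasing in $r$. So $W_{rr}\le0$.

(c) Since $h$ is nondecreasing, (3.4) gives
$$0\le-\tau_r=r\lambda\int_y^\infty\frac{d\ell}{R^3\lambda(R)}\le\frac{r\lambda}h\int_y^\infty\frac{R_\ell}{R^2}\,d\ell=\frac\lambda h.$$
So $\omega\in[0,1]$. By (3.4), $rR_y+(h/\lambda)R_r=0$, and therefore $r\tau_y+(h/\lambda)\tau_r=-1$. This is (3.1). It can be rewritten as
$$\lambda rW_y+hW_r=h\tau-\lambda r.$$
Differentiating in $r$ and dividing by $\lambda$ gives (3.2). Differentiating in $y$ and multiplying by $r$ gives (3.3). ∎

### Differential inequalities

From now on $r=|\nabla U|$, $h=h(U)$ and $W=W(U,r)$. Where $r>0$, put $\nu=\nabla U/r$, $P=I-\nu\otimes\nu$, and
$$S=|P\,D^2U|,\qquad k=\operatorname{tr}(P\,D^2U),\qquad w=\lambda U_{\nu\nu},\qquad J=\frac1r\operatorname{tr}\big(P\,D^2U\,A\,D^2U\,P\big).$$
Matrix norms are Frobenius norms. Since $A\ge m\mu I$,
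$$J\ge m\mu S^2/r.\tag{3.5}$$

**Lemma 5.** *Let $g$ be smooth on $[0,\infty)$, with $g\ge0$ and $0\le g'\le1$. Put $Z^0=X\cdot\nabla U+g(U)$. There is $C_0\ge1$, depending only on $N,p,B,X$, such that wherever $r>0$,*
$$\mathcal Lr\ge J-Bh,\tag{3.6}$$
$$\mathcal LZ^0\le C_0\big(h+|U_t|+\mu S+\alpha(r)\big)+g''(U)\lambda r^2,\tag{3.7}$$
$$\mathcal LW\le-h+\tau(J+Bh)+C_0\big(|U_t|+\mu S+c\big).\tag{3.8}$$
*Where $\nabla U=0$ and $D^2U=0$, we have $\mathcal LZ^0\le C_0(h+|U_t|)$.*

*Proof.* By (2.7), $|H|\le Bh$, $|H_x|\le Bh$ and $H\ge h-2c$. Equation (2.5) reads $w=H+U_t-\mu k$. Also $|k|\le\sqrt N\,S$ and $|D^2U|\le|U_{\nu\nu}|+2S$. Hence
$$\mu|D^2U|\le C(h+|U_t|+\mu S),\qquad w-h\ge-C(|U_t|+\mu S+c).\tag{3.9}$$
The chain rule and (2.8) give
$$\mathcal L_0r=H_yr+\nu\cdot H_x+J,\tag{3.10}$$
which implies (3.6). Since $A\nabla U=r\lambda\nu$ and $\operatorname{div}\nu=k/r$,
$$\mathcal L_0U=(1+\sigma)w+\lambda k-U_t.\tag{3.11}$$

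Next, summing over repeated indices,
$$\mathcal L(X\cdot\nabla U)=X\cdot H_x+\operatorname{div}(U_{x_i}A\nabla X_i)+A\nabla U_{x_i}\cdot\nabla X_i,$$
$$\mathcal Lg(U)=g''\lambda r^2+g'\mathcal L_0U-H_yg.$$
By (2.3), the first expression is at most $C(h+\mu|D^2U|+\mu r)$. Now (3.7) follows from (3.9) and (3.11). The same two formulas give the last assertion of the lemma.

For $W$, the chain rule gives
$$\mathcal LW=W_y\mathcal L_0U+W_r\mathcal L_0r-H_yW+\Sigma,$$
where
$$\Sigma=\lambda r^2W_{yy}+2rwW_{yr}+W_{rr}\,A\nabla r\cdot\nabla r.$$
We have $A\nabla r\cdot\nabla r\ge w^2/\lambda\ge h(2w-h)/\lambda$. Since $W_{rr}\le0$, (3.2) and (3.3) yield
$$\begin{aligned}\Sigma&\le(\lambda r^2W_{yy}+hrW_{yr})+(2w-h)\Big(rW_{yr}+\frac h\lambda W_{rr}\Big)\\&=h'(W-rW_r)-(1-\omega)h-(2+\sigma)\omega(2w-h).\end{aligned}$$
Inserting (3.1), (3.10) and (3.11), we obtain
$$\begin{aligned}\mathcal LW\le{}&-(2+\sigma)h-(H_y-h')(W-rW_r)+W_r(J+\nu\cdot H_x)\\&-\Gamma\,(w-h)-(1-\omega)(\lambda k-U_t),\end{aligned}$$
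where $\Gamma=(1-\omega)(1+\sigma)+2\omega(2+\sigma)\in[0,C]$.

The first term is at most $-h$. The second is nonpositive, by (2.7) and Lemma 4(b). The third is at most $\tau(J+Bh)$. The last two are at most $C(|U_t|+\mu S+c)$, by (3.9). This proves (3.8). ∎

Put $\Lambda_0=2(C_0+3B+1)$. The next proposition is the core of the paper. It is stated with test functions because $Z$ is not smooth at critical points of $U$.

**Proposition 6.** *Let $\overline\Lambda\ge\Lambda_0$ and $0<\eta\le1/(2\overline\Lambda)$. One can choose $c$, a function $g$ with $0\le g(y)\le y$, and a constant $C_*$ so that $\tau\le\eta$ and the following holds.*

*Let $\theta(t)\in[1,2]$ and $\Lambda(t)\in[\Lambda_0,\overline\Lambda]$ be smooth, and put*
$$Z=X\cdot\nabla U-\theta r+\Lambda W+g(U).$$
*Let $\varphi$ be $C^2$ in $x$ and $C^1$ in $t$. If $\varphi-Z$ has a nonnegative maximum at a point off the (parabolic) boundary, then at that point*
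$$\mathcal L\varphi\le-\tfrac12\Lambda h+2C_0\Lambda|U_t|+C_*+\theta'r-\Lambda'W.\tag{3.12}$$
*The constant $C_*$ depends only on $N,p,B,X,f,\overline\Lambda,\eta$. In particular it is independent of $s,M,\varepsilon,\beta,q$.*

*Proof.* **Choice of $c$ and $g$.** By (2.4), $\alpha(r)\le C_1(1+r^{p-1})$ with $C_1=C_1(p)$. Put
$$K_1=C_0+\frac{2C_0^2\overline\Lambda^2}m,\qquad K_2=\frac{K_1}m(2K_1C_1)^{\frac1{p-1}}.$$
Define $g$ by
$$g(0)=0,\qquad g'(y)=K_2\int_y^\infty h(\ell)^{-\frac1{p-1}}\,d\ell.$$
Fix $c\ge\max\{1,2K_1C_1\}$ so large that $\tau\le\eta$ and $g'\le1$. This is possible uniformly in $\varepsilon$, by Lemma 4(a), (2.2) and dominated convergence. Put $C_*=2C_0\overline\Lambda c$.

We claim that
$$K_1\alpha(r)+g''\lambda r^2\le h.\tag{3.13}$$
This is clear if $K_1\alpha\le h$. Otherwise $h<h/2+K_1C_1r^{p-1}$, so $r^{p-1}>h/(2K_1C_1)$. Then $|g''|\lambda r^2\ge m|g''|\,r\,\alpha\ge K_1\alpha$, and (3.13) holds again.

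**Case $r>0$ at the maximum point.** Here $Z$ is smooth, and $\mathcal L\varphi\le\mathcal LZ$ because $H_y\ge0$. Since $\Lambda\tau\le\frac12$ and $1\le\theta\le2$, Lemma 5 gives
$$\begin{aligned}\mathcal LZ\le{}&(C_0+3B-\Lambda)h-\tfrac12J+2C_0\Lambda(|U_t|+\mu S)\\&+C_0\alpha+g''\lambda r^2+C_0\Lambda c+\theta'r-\Lambda'W.\end{aligned}$$
By (3.5) and Young's inequality,
$$2C_0\Lambda\mu S\le\tfrac12J+\frac{2C_0^2\Lambda^2}m\,\alpha.$$
Now (3.12) follows from (3.13) and $\Lambda\ge\Lambda_0$.

**Case $r=0$ at the maximum point $(x_0,t_0)$.** We have $Z\le Z^0-r/2$ everywhere, with equality at $(x_0,t_0)$. So $\psi=\varphi-Z^0$ satisfies
$$\psi+r/2\le\psi(x_0,t_0).$$
In particular $\psi$ has a nonnegative maximum at $(x_0,t_0)$. Since $\psi$ is $C^2$ in $x$, it follows that $r(x,t_0)=O(|x-x_0|^2)$. Hence $D^2U(x_0,t_0)=0$.

At this point (2.5) gives $H=-U_t$, so $h\le|U_t|+2c$. By Lemma 5 and $C_0\le\Lambda/2$,
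$$\mathcal L\varphi\le\mathcal LZ^0\le C_0(h+|U_t|)\le-\tfrac12\Lambda h+\Lambda(|U_t|+2c)+C_0|U_t|.$$
As $r=W=0$, this implies (3.12). ∎

By (2.9), every such $Z$ satisfies
$$Z\ge r\ge z\ge0\quad\text{on the (parabolic) boundary}.\tag{3.14}$$

## 4. Lipschitz dependence on the domain

In the elliptic case we use Proposition 6 with $\theta=1$, $\Lambda=\overline\Lambda=\Lambda_0$ and $\eta=1/(2\Lambda_0)$. Let $L$ be any number with $f(L)>C_*$. This condition does not involve $\beta$ or $q$. We require, in addition to (2.6), that
$$\beta_0:=\min_{[0,L]}\beta'>0.\tag{4.1}$$

**Proposition 7.** *Let $\phi\ge0$ be smooth with compact support in $\Omega$, respectively in $\Omega\times(0,T_1)$. There are $s_1>0$ and $C$, independent of $M$ and $\varepsilon$, such that*
$$\int\phi\,(U_s-U_{s'})\le C(s-s')\qquad\text{for }0<s'<s<s_1.$$

*Proof.* **Elliptic case.** Let $\varphi=z-(C_*+1)/\beta_0$. Since $\mathcal Lz=0$ and $H_y\ge\beta'$,
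$$\mathcal L\varphi\ge(C_*+1)\frac{\beta'(U)}{\beta_0}>C_*-f(U).$$
The strict inequality follows from (4.1) where $U\le L$, and from $f(L)>C_*$ where $U\ge L$.

By (3.14) and (3.12), $\varphi-Z$ cannot have a positive maximum. Therefore
$$\partial_sU_s\le C\big(1+U_s+|\nabla U_s|\big).$$
Multiply by $\phi$, integrate, apply Lemma 2, and integrate in $s$.

**Parabolic case.** We must also absorb the term $|U_t|$ in (3.12). Put
$$\kappa=\frac1{4B},\quad E=\frac{2C_0}\kappa,\quad\Lambda_1(t)=\Lambda_0e^{Et},\quad\Lambda_2(t)=\Lambda_0e^{E(2T_1-t)},\quad\theta(t)=2-\frac t{T_1}.$$
Apply Proposition 6 with $\overline\Lambda=\Lambda_0e^{2ET_1}$, and with $\eta$ so small that also $E\overline\Lambda\eta\le1/T_1$. Let $Z_i$ be the function $Z$ with $\Lambda=\Lambda_i$, and put $Y=W-\kappa U_t$. We claim that
$$\frac zB-(C_*+1)t\le\min_{i=1,2}\,(Z_i-\kappa\Lambda_iU_t)=Z^0-\theta r+\min_{i=1,2}\Lambda_iY.\tag{4.2}$$

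This holds on the parabolic boundary by (2.9) and (3.14). Suppose that the left side minus the right side has a positive maximum elsewhere. Choose $i=1$ if $Y\ge0$ at the maximum point, and $i=2$ otherwise. Since $\Lambda_1\le\Lambda_2$, this index realizes the minimum there. Also $\Lambda_i'Y=E\Lambda_i|Y|$ there.

Put
$$\varphi=\frac zB-(C_*+1)t+\kappa\Lambda_iU_t.$$
Then $\varphi-Z_i$ has a positive maximum at the same point. By (2.7), (2.8) and $\Lambda_i\ge4$,
$$\mathcal L\varphi\ge-h+C_*+1-\tfrac14\Lambda_ih-\kappa\Lambda_i'U_t\ge-\tfrac12\Lambda_ih+C_*+1-\kappa\Lambda_i'U_t.$$
Compare this with (3.12), and use $2C_0|U_t|=E|W-Y|$ and $0\le W\le\eta r$. We get
$$1\le E\Lambda_i|W-Y|-E\Lambda_i|Y|-\frac r{T_1}\le\Big(E\overline\Lambda\eta-\frac1{T_1}\Big)r\le0.$$
This contradiction proves (4.2). In particular,
$$\partial_sU_s\le C\big(1+U_s+|\nabla U_s|\big)-\tfrac14\Lambda_1(t)\,\partial_tU_s.$$
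Multiply by $\phi$ and integrate, moving $\partial_t$ onto $\Lambda_1\phi$ in the last term. Then apply Lemma 2 and integrate in $s$. ∎

## 5. Proofs of Theorems 1 and 2

### Existence and nonexistence

This part is standard. Let $u_M$ be the weak solution of (E) or (P) with constant (parabolic) boundary value $M$. Since $\Omega$ is Lipschitz, $u_M$ is continuous up to that boundary; see [DB, Chs. III–IV] for (P).

The functions $u_M$ increase with $M$. They are locally bounded above by the barriers of Lemma 2, built for a minorant of the right-hand side. These barriers remain weak supersolutions at $\varepsilon=0$. By interior regularity [To, DB], the $u_M$ converge to a large solution. By comparison, it lies below every large supersolution.

For nonexistence, let $B$ be an upper bound for $b$, on a short time interval in the case of (P). If (KO) fails, then for every large $a$ the problem
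$$(|y'|^{p-2}y')'=Bf(y),\qquad y(0)=a,\quad y'(0)=0$$
has a solution $y\ge a$ on all of $\mathbb R$. Then $y(x_1)$ is a bounded subsolution in $\Omega$. A large solution would exceed every $a$, which is impossible.

If (I) fails, the solutions of $y'=-Bf(y)$, $y(0)=a$, tend to $\infty$ at each fixed time as $a\to\infty$. This rules out large solutions of (P) in the same way.

### Reduction to (2.1)

It remains to prove $u\le v$, where $u$ is a subsolution and $v$ is a large solution of (E) or a large supersolution of (P). For (P), fix $T_1<T_2<T$, work on $(0,T_2]$, and take $s_0<T_2-T_1$.

The function $v$ is bounded below. After translating the dependent variable, we may assume $v\ge2$. Multiply $f$ by a continuous nondecreasing function that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. This does not change $f(v)$, and $u$ remains a subsolution. Finally, move a constant factor from $b$ to $f$, and extend $b$ as a Lipschitz function with the same bounds. Now (2.1) holds.

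### End of the proof of Theorem 2

Fix $\phi$ and $s<s_1$ as in Proposition 7. Choose $M>0$ larger than $u(x,t+s)$ on the parabolic boundary of $\Omega_s\times(0,T_1]$. Since $v$ is large, for all small $s'$ we have $v(x,t+s')>M$ on the parabolic boundary of $\Omega_{s'}\times(0,T_1]$.

Let $\varepsilon\to0$ in Proposition 7 and use Lemma 3. This gives
$$\iint\phi(x,t)\,\big[u(x,t+s)-v(x,t+s')\big]\,dx\,dt\le Cs,$$
with $C$ independent of $M$, $s$ and $s'$. Let $s'\to0$ and then $s\to0$. Since $\phi$ and $T_1$ are arbitrary, $u\le v$. ∎

### End of the proof of Theorem 1

By [To], $v\in C^1(\Omega)$.

**Step 1: $(u-v)^+$ attains its supremum in $\Omega$.** Take $L\ge\min v$ with $f(L)>C_*$. Choose a smooth nondecreasing $\beta$ with $-1\le\beta\le0$, with $\beta'>0$ on $[0,L]$, and with $\beta=0$ on $[L+1,\infty)$.

Since $v$ is large, $q=\beta(v)$ belongs to $C_c^1(\Omega)$. After multiplying $\beta$ by a small constant, $|\nabla q|\le1$. So (2.6) and (4.1) hold for every $M\ge L+1$.

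Let $K$ be the maximum of $(u-v)^+$ on the compact set $\{v\le L+1\}$. Then $\beta(u-K)\le\beta(v)$ throughout $\Omega$. Consequently $u-K$ is a subsolution, and $v$ is a solution, of
$$\Delta_pU=b(x)f(U)+\beta(U)-q(x).$$

Fix $\phi$ and $s<s_1$ as in Proposition 7. Choose $M\ge L+1$ with $u-K<M$ on $\partial\Omega_s$. Then choose $s'<s$ with $v>M$ on $\partial\Omega_{s'}$. Proposition 7 and Lemma 3 give
$$\int\phi\,(u-K-v)\le Cs.$$
Letting $s\to0$ shows that $u\le v+K$ in $\Omega$.

**Step 2: $K=0$.** Suppose that $K>0$, and let $u(x_0)=v(x_0)+K$. Since $f$ is continuous, nondecreasing and unbounded, there are $\ell_2>\ell_1>v(x_0)$ and $a>0$ with
$$f(y+K/2)\ge f(y)+a\qquad\text{for }y\in[\ell_1,\ell_2].$$
Let $\chi$ be smooth and nondecreasing, equal to $0$ below $\ell_1$ and to $1$ above $\ell_2$. For $0<\delta<K/2$ put
$$\tilde v=v+K-\delta+\delta\chi(v).$$
In the weak sense,
$$\Delta_p\tilde v=(1+\delta\chi'(v))^{p-1}\,b\,f(v)+(p-1)\,\delta\,(1+\delta\chi'(v))^{p-2}\chi''(v)|\nabla v|^p.$$
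The right side equals $bf(v)$ off the compact set $\{\ell_1\le v\le\ell_2\}$, and it equals $bf(v)+O(\delta)$ on that set. Since $\tilde v\ge v+K/2$, the function $\tilde v$ is a supersolution of (E) for small $\delta$.

On the boundary of $\{v<\ell_2\}\Subset\Omega$ we have $\tilde v=v+K\ge u$. Comparison gives
$$u(x_0)\le\tilde v(x_0)=v(x_0)+K-\delta,$$
a contradiction. Hence $K=0$ and $u\le v$. ∎

## 6. Proof of Theorem 3

We first treat $u''=b(x)f(u)$ on an interval. We construct $f$, $b$ and two solutions $u<v$ on $x\ge0$, with $u'(0)=v'(0)=0$, by induction. At stage $j$ the following hold.

* $f\ge1$ is defined, smooth and nondecreasing on $(-\infty,a_j]$, and it is constant near $a_j$.
* $b\ge1$ is defined on $[0,y_j]$.
* $v$ reaches the value $a_j$ at $x_j$, and $u$ reaches it at $y_j=x_j+\gamma_j$, where $0<\gamma_j\le e^{-2}$.
* $b=1$ on $[x_j,y_j]$.

Start with $f=b=1$, $a_0=\frac12$, $y_0=1$, $\gamma_0=e^{-2}$, and
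$$u=\tfrac12x^2,\qquad v=\tfrac12(x^2+1-x_0^2).$$
Fix $0\le\psi\in C_c^\infty(0,1)$ with $\int\psi=1$, and put $\bar\xi=\int\xi\psi(\xi)\,d\xi$. Let $\chi(y)=\int_{-\infty}^y\psi$.

**Inductive step.** Put $\delta_j=\gamma_j\log^2\gamma_j<1$ and $\xi=(x-y_j)/\gamma_j$. For a large parameter $A$, extend $b$ and $f$ provisionally by
$$b(x)=1+\delta_j\psi(\xi)\quad(x\ge y_j),\qquad f(y)=f(a_j)+\big(A-f(a_j)\big)\chi\big(A(y-a_j)\big)\quad(y\ge a_j).$$
Both solutions are convex, and they cross the level $a_j$ with positive slopes independent of $A$. So they pass through $[a_j,a_j+1/A]$ within distance $O(1/A)$, and afterwards they solve $y''=Ab$. As $A\to\infty$, uniformly for $1\le\xi\le4$,
$$\frac{v-a_j}{A\gamma_j^2}\to\frac{(\xi+1)^2}2+\delta_j(\xi-\bar\xi),\qquad\frac{u-a_j}{A\gamma_j^2}\to\frac{\xi^2}2+\delta_j(\xi-\bar\xi).$$

Set $x_{j+1}=y_j+2\gamma_j$ and $a_{j+1}=v(x_{j+1})$. Let $y_{j+1}=x_{j+1}+\gamma_{j+1}$ be the point where $u$ reaches $a_{j+1}$. Then $\gamma_{j+1}/\gamma_j$ tends to the root $\vartheta\in(0,1)$ of
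$$\tfrac12(2+\vartheta)^2+\delta_j\vartheta=\tfrac92,\qquad\text{that is,}\qquad1-\vartheta=\frac{2\delta_j\vartheta}{5+\vartheta}.$$
This gives first $\vartheta\ge\frac23$, and then $1-\vartheta\ge\frac4{17}\delta_j$. So we can fix $A>\max\{1,f(a_j)\}$ so large that
$$a_{j+1}\ge a_j+1,\qquad0<\gamma_{j+1}\le(1-\delta_j/5)\gamma_j.$$
Keep $f$ up to $a_{j+1}$ and $b$ up to $y_{j+1}$. This completes the step.

**Conclusion.** The function $\gamma\log^2\gamma$ increases on $(0,e^{-2}]$, so
$$\sum_j\gamma_j\le5\sum_j\frac{\gamma_j-\gamma_{j+1}}{\delta_j}\le5\int_0^{\gamma_0}\frac{d\gamma}{\gamma\log^2\gamma}<\infty.$$
Since $y_{j+1}-y_j\le3\gamma_j$, the points $x_j$ and $y_j$ increase to a common finite limit $x_*$. Also $a_j\to\infty$. Hence $f$ is defined on all of $\mathbb R$, and both $u$ and $v$ blow up at $x_*$.

Every solution with zero initial slope and initial value in $[u(0),v(0)]$ stays between $u$ and $v$. After even reflection, these form a continuum of large solutions on $(-x_*,x_*)$.

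The function $b-1$ is a sum of disjointly supported bumps, of width $\gamma_j$ and height $O(\gamma_j\log^2\gamma_j)$. Therefore
$$|b(x)-b(x')|\le C|x-x'|\log^2|x-x'|\qquad\text{for }|x-x'|\le e^{-2}.$$
So $b$ is Hölder continuous with every exponent less than $1$. Any other interval is obtained by an affine change of variable.

For an annulus, let $\Psi$ be the radial harmonic function equal to $-x_*$ and $x_*$ on the two boundary spheres. If $y$ is one of the solutions above, then
$$\Delta(y\circ\Psi)=|\nabla\Psi|^2\,b(\Psi)\,f(y\circ\Psi).$$
The weight $|\nabla\Psi|^2b(\Psi)$ is positive on the closed annulus and has the same regularity as $b$. ∎
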